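\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[Schubert saturation fails by Monk's rule alone]
{Schubert saturation fails by Monk's rule alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak and Robichaux refuted Kirillov's saturation conjecture by finding a large
family of positive Schubert coefficients which vanish when the Lehmer codes are
scaled. We give a short proof of their theorem, in which the only input from
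Schubert calculus is Monk's rule. The coefficients vanish because scaling
reverses the lexicographic order of two inverse permutations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Saturation property}
By a theorem of Knutson and Tao \cite{KT99}, the positivity of a
Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ is unaffected when the
three partitions are multiplied by an integer $N\ge 1$. These numbers are
special cases of the \emph{Schubert coefficients} $c_{u,v}^w$, which describe
products of Schubert polynomials:
\[
\Sch_u\cdot \Sch_v \ = \ \sum_{w\in S_\infty} c_{u,v}^w\,\Sch_w\,.
\]
For a permutation $w$, the role of the partition is played by its
\emph{Lehmer code}, the sequence with entries
\[
\code(w)_k \ := \ \big|\{\,l>k \,:\, w(l)<w(k)\,\}\big|.
\]
The \emph{code scaling} $N*w$ is the permutation with code $N\cdot\code(w)$.
Kirillov conjectured in \cite[Conj.~6.28]{Kir04} that, for each $N\ge 1$, the
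coefficients $c_{u,v}^w$ and $c_{N*u,\,N*v}^{N*w}$ are either both positive or
both zero.

Pak and Robichaux \cite{PR26} showed that scaling can destroy positivity. Pak
and Slonim \cite{PS26} then showed that it can also create positivity, and that
the scaled coefficient is eventually quasi-polynomial in~$N$. Alexandersson
\cite{Ale26} improved this to eventual polynomiality.

\subsection{Schubert saturation}
The purpose of this note is to give a simple proof of the main theorem
of~\cite{PR26}. Below, $t_{ij}$ is the transposition of $i$ and $j$, and
$\lessdot$ denotes a cover in the Bruhat order.

\begin{thm}[{Pak--Robichaux \cite[Thm~1.2]{PR26}}]\label{t:main}
Suppose that $u\in S_n$ and positions $i,j$ with $j-i\ge 2$ satisfy:
\begin{enumerate}
\item $u\lessdot ut_{ij}$,
\item $u(i)<u(l)<u(j)$ for some $l>j$, and
\item $u(k)<u(j)$ for all $i<k<j$.
\end{enumerate}
Then, for $v=t_{i,i+1}$ and $w=ut_{ij}$, we have
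\[
c_{u,v}^w\,=\,1 \qquad\text{and}\qquad c_{N*u,\,N*v}^{N*w}\,=\,0
\quad\text{for all } N>1.
\]
\end{thm}

The only earlier proof known to us is the one in \cite[\S3]{PR26}. It relies on
the vanishing condition of St.~Dizier and Yong \cite{SY22}, which comes from the
Newton polytopes of Schubert polynomials. To apply that condition, one rules
out certain fillings of Rothe diagrams by a row-by-row case analysis.

Our proof uses no diagrams, fillings or polytopes, and it does not use the
nonnegativity of Schubert coefficients. We look only at the smallest value
whose positions in $N*u$ and $N*w$ differ. For the coefficient to be nonzero,
Monk's rule requires this value to be further to the right in $N*w$. We show
that it is further to the left, by comparing both permutations with a third
one, whose code is the entrywise minimum of their codes.

The factor $N*v$ never enters the argument, so we obtain
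$c_{N*u,\,y}^{N*w}=0$ for \emph{every} permutation~$y$. With a few more lines,
``for all'' in (iii) can be weakened to ``for some'', see~\S\ref{ss:fin-ext}.

\subsection{Structure of the paper}
Section~\ref{s:back} lists the textbook facts that we use.
Section~\ref{s:code} contains two short lemmas, the proof of
Theorem~\ref{t:main}, and an example. Related work and the extension just
mentioned are in Section~\ref{s:fin}.

\section{Background}\label{s:back}

\subsection{Basic notation}
We regard $S_n$ as a subgroup of $S_\infty$, the group of permutations of
$\{1,2,\ldots\}$ which move finitely many numbers. We say that the
\emph{value} $y(k)$ has \emph{position} $k$ in the word $y=y(1)\,y(2)\cdots$.
Thus $yt_{ab}$ is obtained from $y$ by swapping the values in positions $a$
and~$b$. For $a<b$, we have $y\lessdot yt_{ab}$ if and only if $y(a)<y(b)$ and
there is no $a<k<b$ with $y(a)<y(k)<y(b)$, see \cite[Lemma~2.1.4]{BB05}.

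\subsection{Schubert coefficients}
The Schubert polynomials $\Sch_y$, $y\in S_\infty$, form a $\zz$-basis of
$\zz[x_1,x_2,\ldots]$, and $\Sch_{t_{k,k+1}}=x_1+\cdots+x_k$, see
\cite{Mac91,Man01}. We need just one more fact about them.

\begin{prop}[{Monk's rule, see \cite[\S2.7.1]{Man01}}]\label{p:monk}
For all $y\in S_\infty$ and $k\ge 1$,
\[
(x_1+\cdots+x_k)\,\Sch_y \ = \
\sum_{\substack{a\le k<b\\ y\,\lessdot\, yt_{ab}}}\Sch_{yt_{ab}}\,.
\]
\end{prop}

\subsection{Lehmer codes}
Each finitely supported sequence of nonnegative integers is the code of a
unique $y\in S_\infty$, see \cite[\S2.1]{Man01}. One \emph{decodes} it from left
to right: at step $k$, take $y(k)$ to be the $(\code(y)_k+1)$-st smallest
positive integer not yet used.

\section{Code scaling}\label{s:code}

\subsection{Preliminaries}
We first record what happens to small values when a single entry of the code
goes up, by any positive amount.

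\begin{lemma}\label{l:raise}
Suppose that $\code(y)$ is obtained from $\code(z)$ by increasing the $p$-th
entry. Then each value smaller than $z(p)$ has the same position in $y$ as
in~$z$, while the value $z(p)$ is further to the right in $y$ than in~$z$.
\end{lemma}

\begin{proof}
Decode $y$ and $z$ side by side. The first $p-1$ steps agree. At step $p$ we get
$y(p)>z(p)$, so the value $z(p)$ comes later in~$y$. After this step, the unused
numbers below $z(p)$ are the same for $y$ and~$z$. All later code entries agree,
so at each later step $y$ and $z$ either take the same one of these numbers, or
both take none of them.
\end{proof}

\subsection{Lexicographic vanishing condition}
Write $y\prec y'$ if the smallest value whose positions in $y$ and $y'$ differ is
further to the right in~$y'$. This is a total order on $S_\infty$, namely the
lexicographic order on inverse permutations. The next lemma is a weak form of
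the classical Bruhat vanishing test.

\begin{lemma}\label{l:lex}
Let $u,v,w\in S_\infty$. If $w\prec u$, then $c_{u,v}^w=0$.
\end{lemma}

\begin{proof}
A cover $y\lessdot yt_{ab}$ moves the smaller of the two swapped values to the
right, so $y\prec yt_{ab}$. By Monk's rule, the span of
$\{\Sch_y : y\succeq u\}$ is therefore closed under multiplication by each
$x_1+\cdots+x_k$. These sums generate the polynomial ring, so the span is an
ideal. In particular, it contains $\Sch_u\Sch_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}
Monk's rule and (i) give $c_{u,v}^w=1$.

Let $d:=j-i-1\ge 1$. By (i) and (iii), we have $u(k)<u(i)<u(j)$ for each of the
$d$ positions $i<k<j$. Hence swapping $u(i)$ and $u(j)$ changes the code only in
entries $i$ and~$j$, where
\begin{equation}\label{eq:codes}
\begin{gathered}
\code(w)_i>\code(u)_i\,, \qquad \code(u)_j>\code(w)_j\,,\\
\code(u)_i-\code(w)_j\,=\,d.
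\end{gathered}
\end{equation}
Indeed, the first inequality holds since $w(i)>u(i)$, and the second is~(ii).
The equality holds since the value $u(i)=w(j)$ moves past exactly $d$ smaller
values.

Fix $N>1$, and define a permutation $z$ by the entrywise minimum
\[
\code(z)\ :=\ \min\big\{\code(N*u),\ \code(N*w)\big\}.
\]
By \eqref{eq:codes}, we get $\code(N*w)$ from $\code(z)$ by increasing the $i$-th
entry, we get $\code(N*u)$ from $\code(z)$ by increasing the $j$-th entry, and
\begin{equation}\label{eq:gap}
\code(z)_i-\code(z)_j\ =\ Nd\ >\ d.
\end{equation}
This forces $z(i)>z(j)$. Otherwise, each position counted by $\code(z)_i$ would
be either one of the $d$ positions between $i$ and $j$, or a position counted by
$\code(z)_j$, contrary to~\eqref{eq:gap}.

Now let $m:=z(j)$ and apply Lemma~\ref{l:raise} twice. Since $m<z(i)$, passing
from $z$ to $N*w$ leaves the values $1,\ldots,m$ in place. Passing from $z$ to
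$N*u$ leaves $1,\ldots,m-1$ in place and moves $m$ to the right. Therefore
$N*w\prec N*u$, and Lemma~\ref{l:lex} gives $c_{N*u,\,N*v}^{N*w}=0$. \qed

\subsection{Example}
Here is the proof at work on the smallest counterexample in~\cite{PR26}.

\begin{ex}
Let $u=2143$ and $(i,j)=(1,3)$, so that $w=4123$ and $d=1$. For $N=2$, the three
permutations in the proof are:
\[
\begin{array}{c|c|c}
 & \text{code} & \text{word}\\ \hline
2*w & (6,0,0) & 7\,1\,\mathbf{2}\,3\,4\,5\,6\\
z   & (2,0,0) & 3\,1\,\mathbf{2}\,4\,5\,6\,7\\
2*u & (2,0,2) & 3\,1\,5\,\mathbf{2}\,4\,6\,7
\end{array}
\]
To get from $2*u$ to $2*w$, the value $1$ must stay in place and the value $m=2$
must move to the left. No sequence of steps of Monk's rule can do this.
\end{ex}

\section{Final remarks}\label{s:fin}

\subsection{}
The Bruhat vanishing test says that $c_{u,v}^w=0$ unless $u\le w$ in the Bruhat
order, see e.g.\ \cite[Fact~5.1]{SY22}. Its derivation from Monk's rule is
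standard, as is the fact that the lexicographic order refines the Bruhat order.
Thus Lemma~\ref{l:lex} is not new. The effect of increasing one code entry is
also well studied, see e.g.\ \cite[\S2]{LR22} and \cite[\S6.1]{Axe25}.

The relations \eqref{eq:codes} appear in \cite[\S3.3]{PR26}, and Lambert and
Rabelo \cite{LR22} describe all Bruhat covers in terms of codes. The inequality
$Nd>d$ is also the source of the final contradiction in~\cite{PR26}. In his work
on weak order intervals, Denoncourt detects inversions by inequalities between
code entries, and takes entrywise minima of codes
\cite[Lemma~2.6 and \S3]{Den13}. Our contribution is the observation that the
covers in Theorem~\ref{t:main} scale to pairs with $N*u\not\le N*w$, together
with its proof by means of~$z$.

\subsection{}\label{ss:fin-ext}
The method gives a larger family of counterexamples to Kirillov's conjecture.
For instance, it applies to $u=25143$ and $(i,j)=(1,4)$, where (iii) fails.

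\begin{prop}
Theorem~\ref{t:main} remains true if \textnormal{(iii)} is replaced by the
condition that $u(k)<u(j)$ for at least one $i<k<j$.
\end{prop}

\begin{proof}
For a permutation $y$ and $k<j$, let $e_k(y):=|\{l : k<l<j,\ y(l)<y(j)\}|$.
Then $\code(y)_j+e_k(y)$ counts the values smaller than $y(j)$ to the right of
position~$k$, so
\begin{equation}\label{eq:inv}
y(k)>y(j) \quad\Longleftrightarrow\quad \code(y)_k-\code(y)_j>e_k(y).
\end{equation}
By (i), no value $u(k)$ with $i<k<j$ lies between $u(i)$ and $u(j)$. Hence
$d:=e_i(w)$ is at least~$1$, the codes of $u$ and $w$ again differ only in entries
$i$ and $j$, and \eqref{eq:codes} holds with this~$d$. Define $z$ as before, so
that \eqref{eq:gap} holds as well.

We claim that $w(k)>w(j)$ implies $z(k)>z(j)$ for all $i<k<j$, and use downward
induction on~$k$. The claim for larger indices gives $e_k(z)\le e_k(w)$. If
$w(k)>w(j)$, then \eqref{eq:inv} gives
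\[
\code(z)_k-\code(z)_j\ =\ N\big(\code(w)_k-\code(w)_j\big)\ >\ e_k(w)\ \ge\ e_k(z),
\]
so $z(k)>z(j)$, as claimed. It follows that $e_i(z)\le e_i(w)=d$. Now
\eqref{eq:gap} and \eqref{eq:inv} give $z(i)>z(j)$, and the last paragraph
of~\S\ref{ss:proof} applies unchanged.
\end{proof}

\end{document}
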